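\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\OO{{\mathcal O}}
\def\CC{{\mathcal C}}
\def\FF{{\mathbb F}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\mm{{\mathfrak m}}
\def\Kbar{{\overline K}}
\def\Bbar{{\overline B}}
\def\tpi{{\tilde \pi}}
\def\trho{{\tilde \rho}}
\def\ttau{{\tilde \tau}}
\def\tsigma{{\tilde \sigma}}
\def\tchi{{\tilde \chi}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\cInd}{\operatorname{c-Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\univ}{\mathrm{univ}}
\newcommand{\ps}{\mathrm{ps}}
\newcommand{\tight}{\mathrm{tight}}
\newcommand{\hotimes}{\mathbin{\widehat\otimes}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
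\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On $l$-adic deformations of generic representations of $\GL_n(F)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a $p$-adic field and $l \neq p$ any prime. We determine the universal
deformation ring of every irreducible generic representation $\pi$ of $\GL_n(F)$
over $\overline{\FF}_l$. It is a reduced, $l$-torsion free complete intersection,
and we give its equations. If $\rho$ is the semisimple Galois representation
attached to $\pi$, the local Langlands correspondence identifies this ring with
the quotient of the pseudodeformation ring of $\rho$ cut out by the lifts that have
the fewest irreducible constituents and, among those, the largest monodromy.
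This removes the hypothesis that $\rho$ be irreducible from theorems of Helm and Dat.
\end{abstract}

\maketitle

\section{Introduction}

The local Langlands correspondence respects congruences. Let $F$ be a finite
extension of $\QQ_p$ with residue field $\FF_q$, let $l \neq p$ be a prime, and
put $k = \overline{\FF}_l$. By work of Vign\'eras~\cite{V3}, reduction mod $l$
gives a bijection between the semisimple representations
$\rho: G_F \to \GL_n(k)$ and the irreducible generic $k$-representations $\pi$
of $\GL_n(F)$. One would like to extend this bijection to deformations, and so to
read off the universal deformation ring $R_\pi^{\univ}$ from $\rho$.

Helm~\cite{H1} did this for $n=2$, $l$ odd and $\rho$ irreducible. He showed that
there is a unique isomorphism $R_\pi^{\univ} \cong R_\rho^{\univ}$ inducing the
local Langlands correspondence on characteristic zero points. Dat~\cite{Da}
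extended the theorem to irreducible $\rho$ of any dimension, that is, to all
supercuspidal $\pi$. For odd $l$, Helm also computed $R_\pi^{\univ}$ for the
cuspidal representations of $\GL_2(F)$ that are not supercuspidal.

Later work on reducible $\rho$ has gone through the integral Bernstein center,
which Helm and Moss~\cite{HM} described in Galois-theoretic terms. Their theorem
produces the families conjectured by Emerton and Helm~\cite{EH}. These families
need not be flat or residually irreducible, so they are not in general
deformations of $\pi$. What the theory gives for deformations, once combined
with~\cite{FS}, is a surjection onto $R_\pi^{\univ}$ from the pseudodeformation
ring $R_\rho^{\ps}$. To our knowledge its kernel has not been determined, and
it was not known whether $R_\pi^{\univ}$ can have $l$-torsion, even for cuspidal $\pi$.

We determine the kernel with no hypothesis on $n$, $l$ or $\rho$. Among the
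characteristic zero representations of $G_F$ with semisimplified reduction $\rho$,
consider those with the least number of irreducible constituents. Call one of these
{\em tight} if the conjugacy class of its monodromy operator is as large as possible.
Let $R_\rho^{\tight}$ be the quotient of $R_\rho^{\ps}$ by the functions that vanish
at all tight lifts. Our main result, Theorem~\ref{thm:main}, says that:
\begin{itemize}
\item there is a unique isomorphism $R_\rho^{\tight} \cong R_\pi^{\univ}$ inducing
the local Langlands correspondence on characteristic zero points;
\item if $\pi$ is a product of $t$ segments, both rings are isomorphic to
$$W(k)[[x_1,\dots,x_t,y_1,\dots,y_t]]/(P_1(y_1),\dots,P_t(y_t))$$
for explicit separable polynomials $P_i$.
\end{itemize}
When $\rho$ is irreducible every lift is tight, and we recover the theorems of Helm
and Dat. When $\pi$ is cuspidal the tight lifts are the irreducible ones. At the
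other extreme, let $\rho$ be trivial, let $l$ be odd, and let $l^a>1$ exactly divide
$q-1$. Write $n = \sum n_r l^r$ in base $l$. The tight lifts are then the sums
$\bigoplus_r \ttau_r \otimes \Sp_{n_r}$, with $\ttau_r$ irreducible of dimension
$l^r$ and residually trivial. The ring $R_\pi^{\univ}$ is a completed tensor product
with one factor for each nonzero digit: $W(k)[\ZZ/l^a][[x]]$ for $r=0$, and
$W(k)[\zeta_{l^a}][[x]]$ for $r>0$.

The theorem covers every semisimple $\rho$, but we do not compute $R_\pi^{\univ}$
for nongeneric $\pi$. No description by characteristic zero lifts can hold for all
such $\pi$; see Remark~\ref{rem:nongeneric}.

In section~\ref{sec:def} we realize $R_\pi^{\univ}$ as a quotient of the completed
Bernstein center. Section~\ref{sec:finite} treats cuspidal representations of finite
general linear groups. The main difficulty there is to exclude $l$-torsion, which we
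do by an induction over the wreath product structure of a Sylow subgroup. The
approach was suggested by Strickland's theorem on transfer ideals for symmetric
groups~\cite{St}. The induction starts from cyclic and semidihedral groups; for
deformation rings in blocks with such defect groups see Bleher and
Chinburg~\cite{BC1} and Bleher~\cite{Bl}. In section~\ref{sec:cuspidal} we pass to
cuspidal representations of $\GL_n(F)$ by the type-theoretic argument of~\cite{H1}.

Section~\ref{sec:generic} reduces the generic case to the cuspidal one. We show that
deforming a segment is the same as deforming its first term, and then use the
geometric lemma to handle products of segments. The second step is close to
computations of self-extensions in characteristic zero by Chan and by Girsch and Helm
(see~\cite{GH}, section 10). We classify tight lifts in section~\ref{sec:galois}
and compare the two sides in section~\ref{sec:correspondence}.

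\section{Deformation Theory} \label{sec:def}

Write $W = W(k)$, and let $\Kbar$ be an algebraic closure of $K = W[1/l]$. The letter
$\OO$ denotes the ring of integers in a finite extension of $K$, and $A$ denotes a
finite length local $W$-algebra. A {\em point} of a complete Noetherian local
$W$-algebra $R$ with residue field $k$ is a $W$-algebra map $R \to \Kbar$. Every point
takes values in some $\OO$. The ring $R$ is reduced and $l$-torsion free if and only if
no nonzero element vanishes at all points.

Let $G$ be a finite group or a product of groups $\GL_n(F)$, and let $\pi$ be an
irreducible smooth $k$-representation of $G$. An {\em $A$-deformation} of $\pi$ is a
smooth $A[G]$-module $\pi_A$, free over $A$, with an isomorphism
$\pi_A \otimes_A k \cong \pi$. A {\em lift} of $\pi$ is a $\Kbar$-representation with a
stable admissible $\OO$-lattice whose reduction is $\pi$. Lifts, up to isomorphism,
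correspond to points of $R_\pi^{\univ}$. Let $\CC_\pi$ be the category of smooth
$W[G]$-modules of finite length all of whose constituents are isomorphic to $\pi$.

\begin{lemma} \label{lemma:represent}
Let $\Gamma$ be a finitely generated projective smooth $W[G]$-module such that
$E = \End(\Gamma)$ is commutative and Noetherian and $\Hom(\Gamma,\pi)$ is
one-dimensional over $k$. Let $\hat E$ be the completion of $E$ at the annihilator of
$\Hom(\Gamma,\pi)$. Then $R_\pi^{\univ}$ exists and is a quotient of $\hat E$, and
$T = \Hom(\Gamma,-)$ is an equivalence from $\CC_\pi$ to the category of finite length
$R_\pi^{\univ}$-modules.
\end{lemma}
\begin{proof}
On $\CC_\pi$ the functor $T$ is exact and preserves lengths, so it is faithful. If
$f_1,\dots,f_r$ generate an $E$-submodule $M$ of $TV$, then by projectivity the image
$U$ of $(f_i): \Gamma^r \to V$ satisfies $TU = M$. Taking for $M$ the graph of a map
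$TV \to TV'$ gives a submodule of $V \oplus V'$ that projects isomorphically to $V$.
Thus $T$ is fully faithful, and its essential image is closed under finite sums and
subquotients.

Let $I_V \subset \hat E$ be the annihilator of $TV$, and let $I = \bigcap_V I_V$.
The module $\hat E/I_V$ embeds in a finite sum of copies of $TV$, so it is in the
essential image. As $I_{V \oplus V'} = I_V \cap I_{V'}$, Chevalley's lemma shows that
each open ideal containing $I$ contains some $I_V$. Hence the essential image consists
of all finite length $\hat E/I$-modules.

By the local criterion for flatness, an object $V$ of $\CC_\pi$ with an action of $A$
is a deformation exactly when $V \otimes_A k \cong \pi$ and $V$ has the same length as
$A$. This says that $TV$ is free of rank one over $A$. So $A$-deformations are
classified by maps $\hat E/I \to A$.
\end{proof}

Now put $G_n = \GL_n(F)$ and $\nu = |\det|$. As in~\cite{H1} we use the Tate
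normalization: the parameter of $\tpi$ is the usual parameter of
$\nu^{(1-n)/2}\tpi$. To match this, parabolic induction $i$ from $G_m \times G_d$ is
unnormalized induction preceded by a twist by $\nu^d$ on $G_m$. Its left adjoint
$r_{m,d}$ is the unnormalized Jacquet functor followed by a twist by $\nu^{-d}$ on
$G_m$. We iterate these for more blocks, and write
$\pi_1 \times \pi_2 = i(\pi_1 \otimes \pi_2)$. These functors are conjugate to the
normalized ones under the twists $\nu^{(1-n)/2}$. The geometric lemma therefore has its
usual form, and no square root of $q$ is needed.

Fix a nontrivial smooth character $\psi: F \to W^\times$. {\em Whittaker coinvariants}
are coinvariants for the upper unitriangular group $U_n$ and the character
$\psi(\sum u_{j,j+1})$. This functor, $i$ and $r$ are exact and commute with tensor
products over $A$. In particular they preserve freeness over $A$. Let $Z_n$ be the
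center of the category of smooth $W[G_n]$-modules. We use the following facts.

\begin{thm}[\cite{H2}, \cite{H3}; for (3) see also \cite{DHKM}, section 4] \label{thm:center}
\leavevmode
\begin{enumerate}
\item The category is a product of blocks whose centers are finitely generated
$W$-algebras. Two irreducible representations over $k$, or over $\Kbar$, give the same
character of $Z_n$ if and only if they have the same supercuspidal support.
\item On each block, Whittaker coinvariants are represented by a finitely generated
projective object whose endomorphism ring is the center of the block.
\item Let $M = \prod G_{n_j}$ be a standard Levi subgroup, with center $Z_M$; block by
block, $Z_M$ is the tensor product of the $Z_{n_j}$. There is a homomorphism
$Z_n \to Z_M$ through which $Z_n$ acts on every induced module $i(X)$ and every Jacquet
module $r(V)$.
\end{enumerate}
\end{thm}

Let $\pi$ be irreducible and generic, and let $\hat Z_\pi$ be the completion of $Z_n$
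at its annihilator. Lemma~\ref{lemma:represent} gives a surjection
\begin{equation} \label{eq:surj}
\hat Z_\pi \to R_\pi^{\univ}
\end{equation}
whose kernel is the common annihilator of the objects of $\CC_\pi$. On a deformation
$\pi_A$ the center acts by scalars, through the map $R_\pi^{\univ} \to A$ classifying
$\pi_A$.

\begin{lemma} \label{lemma:levi}
Let $\pi_1,\dots,\pi_t$ be irreducible and generic, and let $X$ be an object of
$\CC_{\pi_1 \otimes \dots \otimes \pi_t}$. Then $Z_{n_j}$ acts on $X$ through
$R_{\pi_j}^{\univ}$. If $X$ is an $A$-deformation, it acts by scalars in $A$.
\end{lemma}
\begin{proof}
The invariants of $X$ under an open pro-$p$ subgroup of the other factors form an
object of $\CC_{\pi_j}$, and $X$ is the union of these. For the second claim, Whittaker
coinvariants in all the factors are faithful on
$\CC_{\pi_1 \otimes \dots \otimes \pi_t}$, and take $X$ to a free $A$-module of rank one.
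\end{proof}

\section{Representations of finite general linear groups} \label{sec:finite}

Let $Q$ be a power of $p$. Let $\Theta_N$ be the set of orbits of size $N$ of
$\zeta \mapsto \zeta^Q$ on the $l$-power roots of unity in $\Kbar$, and put
\begin{equation} \label{eq:P}
P_{Q,N}(y) = \prod_{O \in \Theta_N} \Big( y - \prod_{\zeta \in O} (1-\zeta) \Big) \in W[y].
\end{equation}
Fix an embedding $\overline{\FF}_p^\times \to \Kbar^\times$. It identifies $\Theta_N$
with the set of conjugacy classes of $l$-elements of $\GL_N(\FF_Q)$ whose characteristic
polynomial is irreducible.

The cuspidal $\Kbar$-representations of $\GL_f(\FF_{q'})$ are indexed by the Galois
orbits of nonzero elements $s$ of degree $f$ over $\FF_{q'}$. Their reductions are
irreducible, and every irreducible cuspidal $k$-representation $\xi$ is such a
reduction~\cite{Ja}. Given $\xi$, let $\FF_Q$ be the extension of $\FF_{q'}$ generated by
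the prime-to-$l$ part of $s$, and define $N$ by $Q^N = (q')^f$. The $l$-part of $s$ has
degree $N$ over $\FF_Q$, so $\Theta_N$ is not empty. The goal of this section is:

\begin{thm} \label{thm:finite}
The ring $R_\xi^{\univ}$ is reduced and isomorphic to $W[y]/P_{Q,N}(y)$.
\end{thm}

Let $e$ be the order of $Q$ mod $l$ if $l$ is odd, and mod $4$ if $l=2$. Let $l^a$
exactly divide $Q^e-1$. Then $l^{a+r}$ exactly divides $Q^{el^r}-1$. Hence $\Theta_N$ is
empty unless $N=1$ or $N = el^r$, and for $r \geq 1$ the orbits in $\Theta_{el^r}$ are
those of the roots of unity of order $l^{a+r}$. In particular
\begin{equation} \label{eq:h}
\#\Theta_{el^r} = h := l^{a-1}(l-1)/e \qquad (r \geq 1).
\end{equation}
The number of orbits of roots of unity of order $l^a$ is also $h$.

For a finite group $H$, let $B(H)$ be the $\ZZ_l$-span of the restrictions of the
characters of $H$ to its $l$-elements, and let $\Bbar(H) = B(H)/l$. If $S$ is a Sylow
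$l$-subgroup, then $B(S)$ is a local ring, free over $\ZZ_l$ on the irreducible
characters of $S$, and restriction embeds $B(H)$ in it. The rank of $B(H)$ is the number
of classes of $l$-elements. Recall that $f$ is {\em stable} if, for every subgroup of $S$,
all its embeddings in $S$ by conjugation in $H$ pull $f$ back to the same element. The map
$$f \mapsto (\Res \Ind_S^H 1)^{-1} \Res \Ind_S^H f$$
is a retraction of $B(S)$ onto $B(H)$. By Mackey's formula it fixes stable elements, also
mod $l$. Thus $\Bbar(H)$ is the ring of stable elements in $\Bbar(S)$.

Call a subgroup of $\GL_N(\FF_Q)$ {\em reducible} if it acts reducibly on $\FF_Q^N$.
Let $I_N \subset \Bbar(\GL_N(\FF_Q))$ consist of the elements whose image in $\Bbar(H)$
is zero for every reducible $l$-subgroup $H$. Let $I'_N$ be the subspace of those
$f \in I_N$ with $f^l=0$.

\begin{prop} \label{prop:bound}
For $N = el^r$ we have $\dim_{\FF_l} I_N \leq \#\Theta_N$ and $\dim_{\FF_l} I'_N \leq h$.
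\end{prop}
\begin{proof}
Put $G = \GL_N(\FF_Q)$. We use induction on $r$, and there are two cases when $r=0$.

Suppose first that $N=e$ is prime to $l$. A Sylow subgroup is cyclic of order $l^a$, and
$\Bbar(G)$ is the ring of invariants of $z \mapsto z^Q$ in $\FF_l[z]/(z^{l^a}-1)$. The
orbit sums are a basis, and every orbit other than $\{1\}$ has size $e$. The dimension is
$\#\Theta_1$ if $e=1$. It is $\#\Theta_e+1$ if $e>1$, and then $1 \notin I_e$. This gives
the first bound. The image of $f \mapsto f^l$ is spanned by the orbit sums of the powers
of $z^l$. Its kernel therefore has dimension $h$, which gives the second.

Suppose next that $N = e = l = 2$. Then $a \geq 3$ and $Q \equiv 2^{a-1}-1$ mod $2^a$.
Let $\beta$ and $\delta$ in $B(G)$ be the Brauer characters of the standard representation
and of its determinant. Besides $\Theta_2$ there are three classes of $2$-elements, so
$$\dim \Bbar(G) = \#\Theta_2 + 3 = 2^{a-1}+2.$$
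The restrictions of $1,\beta,\delta$ to the diagonal subgroup $D = \{\pm 1\}^2$ are
linearly independent mod $2$. This gives the first bound.

For the second, take the Sylow subgroup $S = \langle c,u \rangle$, where
$c \in \FF_{Q^2}^\times$ has order $2^a$ and $u$ is the Frobenius of $\FF_{Q^2}$ over
$\FF_Q$. We have $(c^ju)^2 = (-1)^j$. The Adams operations $\beta_i(g) = \beta(g^i)$ lie in
$B(G)$, and $\beta_i^2 \equiv \beta_{2i}$ mod $2$. Let $z$ be the tautological character of
$\langle c \rangle$. Let $\alpha$ be the character of $S$ with kernel $\langle c \rangle$,
and let $\gamma$ be the one with $\gamma(c)=-1$ and $\gamma(u)=1$. Evaluating at $c^j$ and at
$c^ju$ shows that
$$\beta_{2i}|_S = \Ind_{\langle c \rangle}^S z^{2i} + \gamma^i(1-\alpha).$$
For $0<i<2^{a-2}$ the induced characters are irreducible and distinct. For $i = 2^{a-2}$ the
right side is congruent to the sum of the four linear characters. So $1$ and the
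$\beta_i^2$ with $1 \leq i \leq 2^{a-2}$ are linearly independent mod $2$. The kernel of
$f \mapsto f^2$ on $\Bbar(G)$ thus has dimension at most $2^{a-2}+1 = h+1$. It contains
$1-\delta$, which is nonzero in $\Bbar(D)$. Hence $\dim I'_2 \leq h$.

Now let $r \geq 1$. By~\eqref{eq:h} it is enough to embed $I_N$ in $I'_{N/l}$. Let $S'$ be
a Sylow subgroup of $\GL_{N/l}(\FF_Q)$, and let $C$ be cyclic of order $l$, permuting $l$
blocks. Comparing orders, $S = S' \wr C$ is a Sylow subgroup of $G$.

For any $l$-group $H$, the irreducible characters of $H \wr C$ are of two kinds. Those of the
first kind are induced from characters $\chi_1 \otimes \dots \otimes \chi_l$ of $H^l$ with
the $\chi_j$ not all equal. The others are the products $\tchi\omega$, where $\tchi$ is the
extension of $\chi^{\otimes l}$ by permutation of the factors and $\omega$ is a character
of $C$. Define
$$\theta: \Bbar(H) \to \Bbar(H \wr C), \qquad \theta(g) = \Ind_{H^l}^{H \wr C} g^{\otimes l}.$$
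If $g = \sum a_\chi \chi$, the mixed terms of $g^{\otimes l}$ fall into free $C$-orbits, so
$\theta(g) = \sum_{\chi,\omega} a_\chi \tchi\omega$. Thus $\theta$ is linear and injective.
By Mackey's formula it commutes with pullback along embeddings $H' \to H$.

Let $f \in I_N$. It vanishes on the reducible group $(S')^l$. So $f|_S$ involves no characters
of the first kind, and $f|_S = \sum a_{\chi,\omega}\tchi\omega$ with
$\sum_\omega a_{\chi,\omega}=0$ for each $\chi$. The normalizer of $C$ in the symmetric group
on the blocks fixes $f|_S$ and each $\tchi$, and permutes the nontrivial $\omega$ transitively.
The $a_{\chi,\omega}$ with $\omega \neq 1$ therefore have a common value $a_\chi$, and
$a_{\chi,1} = -(l-1)a_\chi = a_\chi$. Hence $f|_S = \theta(g)$ for a unique $g \in \Bbar(S')$.

It remains to see that $g \in I'_{N/l}$. Two embeddings $H \to S'$ that are conjugate in
$\GL_{N/l}(\FF_Q)$ give embeddings $H \wr C \to S$ that are conjugate in $G$. As $\theta$ is
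injective, $g$ is stable. If $H \subset S'$ is reducible then so is $H \wr C$, so $g|_H=0$.
Finally, the subgroup $S' \times C$, with $S'$ embedded diagonally, is reducible because it
preserves the space of $C$-fixed vectors. The restriction of $\theta(g)$ to it is
$g^l \otimes \sum_\omega \omega$. Hence $g^l=0$.
\end{proof}

We relate this to deformations through the Gelfand--Graev representation of
$G = \GL_N(\FF_Q)$ over $W$. Let $\Gamma$ be its summand in the unipotent $l$-blocks. It is
projective, and $\Gamma \otimes \Kbar$ is multiplicity free, with one constituent for each
class of $l$-elements. So $\End(\Gamma)$ is a ring of functions on these classes, and
\begin{equation} \label{eq:GG}
\End(\Gamma) = B(G) \otimes_{\ZZ_l} W.
\end{equation}
This goes back to~\cite{H4,HM}. It is the unipotent part of the main theorem of~\cite{LS},
which identifies the endomorphism ring of the Gelfand--Graev representation with the ring of
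Brauer characters in characteristic $p$. (That theorem is stated over
$\overline{\ZZ}[1/p]$. It descends to $W$ because both sides of~\eqref{eq:GG} are lattices in
the $K$-algebra of Galois equivariant functions.) Harish-Chandra restriction to a standard Levi
subgroup $M$ takes $\Gamma$ to its analogue for $M$. The resulting Curtis homomorphism on
endomorphism rings is restriction of functions; see~\cite{BK,H4}.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By~\cite{BR}, Th\'eor\`eme B$'$, the sum of blocks of $W[\GL_f(\FF_{q'})]$ attached to the
prime-to-$l$ part of $s$ is Morita equivalent to the sum of the unipotent blocks of
$W[\GL_N(\FF_Q)]$, compatibly with Jordan decomposition of characters. The bimodule is a
cohomology group of a Deligne--Lusztig variety, and so is defined over $W$. A Morita equivalence
preserves deformation functors. We may thus assume that $\xi$ is the reduction of the cuspidal
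representation of $G = \GL_N(\FF_Q)$ attached to an element of $\Theta_N$. If $N=1$, then
$R_\xi^{\univ}$ is the group ring of the Sylow subgroup of $\FF_Q^\times$, and the theorem is
clear. So let $N = el^r$.

By Lemma~\ref{lemma:represent}, $R = R_\xi^{\univ}$ is a quotient of $\End(\Gamma)$, and so is
finite over $W$. Let $V \in \CC_\xi$ correspond to the module $\Hom_k(R/l,k)$. It is killed by
$l$ and has socle $\xi$. Now $\Gamma/l$ has the projective cover of $\xi$ as a summand, and this
is also the injective hull of $\xi$. So $V$ embeds in $\Gamma/l$, and
$$\Hom_k(R/l,k) = \Hom(\Gamma,V) \subset \End(\Gamma)/l = \Bbar(G) \otimes k.$$
As $V$ is cuspidal, these endomorphisms are killed by every proper Harish-Chandra restriction.
Every reducible $l$-subgroup is conjugate into a proper standard Levi subgroup, by Maschke's
theorem. Hence $\Hom(\Gamma,V) \subset I_N \otimes k$. By Proposition~\ref{prop:bound}, $R$ is
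generated as a $W$-module by $\#\Theta_N$ elements.

The cuspidal characters indexed by $\Theta_N$ agree on $l$-regular elements, so they give
$\#\Theta_N$ distinct points of $R$. Therefore $R$ is reduced and free of rank $\#\Theta_N$, and
it is the image of $B(G) \otimes W$ in the ring of functions on $\Theta_N$. Every simple
$\overline{\FF}_p[G]$-module is the restriction of an algebraic representation. So $R$ is
generated by the coefficients of the polynomial $O \mapsto \prod_{\zeta \in O}(X-\zeta)$.

It remains to show that the value $y$ of this polynomial at $X=1$ generates $R$. For $r \geq 1$
the polynomial is $\prod_{j<e}(X^{l^r} - \zeta^{l^rQ^j})$, and $\zeta^{l^r}$ has an orbit of
size $e$. So the ring for $N$ is a quotient of the ring for $e$, compatibly with $y$, and we may
take $N=e$.

If $e$ is prime to $l$, then $R/l$ is a quotient of the invariants in $k[z]/(z-1)^{l^a}$. The
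substitution $z \mapsto z^Q$ multiplies $(z-1)^j$ by $Q^j$ modulo higher powers, so a nonzero
invariant vanishes to an order divisible by $e$. As $y = \prod_{j<e}(1-z^{Q^j})$ is a unit times
$(z-1)^e$, it generates the invariants. If $e=l=2$, the maximal ideal $\mm$ of $R$ is generated by
$2$, $\beta$ and $1+\delta$. Summing the powers $\zeta^{2j}$ for $0 \leq j<2^{a-1}$ gives the
relation
$$1 + \delta + \sum_{0<j<2^{a-2}} \beta_{2j} = 0$$
on $\Theta_2$. Since $\beta_{2j} \equiv \beta_j^2$ mod $2$ and $\beta_j \in \mm$, we get
$1+\delta \in 2R + \mm^2$. Thus $y = 1-\beta+\delta$ spans $\mm/(2R+\mm^2)$, and it generates $R$.
\end{proof}

\begin{rem}
The absence of torsion is special to $\GL_N$. For $Q=3$ and $N=l=2$ we find
$R = W[\beta]/(\beta^3+2\beta)$, with $\delta = 1+\beta^2$. Requiring the central character to be
trivial gives $W[\beta]/(\beta^2,2\beta)$. This is the deformation ring for
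$S_4 = \operatorname{PGL}_2(\FF_3)$ found by Bleher and Chinburg~\cite{BC2}.
\end{rem}

\section{Cuspidal representations of $\GL_n(F)$} \label{sec:cuspidal}

From now on cuspidal representations are understood to be irreducible. We recall their
construction.

\begin{thm}[\cite{V1}, III.5; \cite{MS2}] \label{thm:types}
The reduction of an integral cuspidal $\Kbar$-representation of $G_n$ is irreducible and cuspidal.
Every cuspidal $k$-representation $\sigma$ of $G_n$ is generic and has the form
$\cInd_J^{G_n}(\kappa \otimes \xi)$, where:
\begin{enumerate}
\item $J$ is open and compact mod center, with an open normal pro-$p$ subgroup $J^1$;
\item $J/J^1 = \varpi^{\ZZ} \times \GL_f(\FF_{q'})$, where $\varpi$ is a uniformizer of a subfield
of $M_n(F)$ of degree $n/f$ over $F$ with residue field $\FF_{q'}$;
\item $\kappa$ is a representation of $J$ whose restriction $\eta$ to $J^1$ is irreducible, and
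$\xi$ is a cuspidal representation of $\GL_f(\FF_{q'})$;
\item the $\eta$-isotypic part of $\sigma$ is $\kappa \otimes \xi$.
\end{enumerate}
\end{thm}

Let $(Q,N)$ be attached to $\xi$ as in section~\ref{sec:finite}, and put $P_\sigma = P_{Q,N}$.

\begin{thm} \label{thm:cuspidal}
We have $R_\sigma^{\univ} \cong W[[x,y]]/P_\sigma(y)$. This ring is reduced and $l$-torsion free,
and all lifts of $\sigma$ are cuspidal. If $\nu\sigma \not\cong \sigma$, then
$R_\sigma^{\univ} \cong W[[x]]$.
\end{thm}
\begin{proof}
As $J^1$ is pro-$p$, $\eta$ has a unique lift $\tilde\eta$ over $W$, and its dimension is a power
of $p$. For $j \in J$, the isomorphisms between $\tilde\eta$ and its $j$-conjugate that reduce to
$\kappa(j)$ form a torsor under $1+lW$. Exactly one of them has as determinant a Teichm\"uller
lift. These isomorphisms define a lift $\tilde\kappa$ of $\kappa$ extending $\tilde\eta$.

If $\sigma_A$ deforms $\sigma$, then $\xi_A = \Hom_{J^1}(\tilde\kappa,\sigma_A)$ is free over $A$,
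and by (4) it deforms $\xi$ as a representation of $J/J^1$. The natural map
$\cInd_J^{G_n}(\tilde\kappa \otimes \xi_A) \to \sigma_A$ is a map of free $A$-modules that is an
isomorphism modulo the maximal ideal, so it is an isomorphism. In the same way any $\xi_A$ is
recovered from $\cInd_J^{G_n}(\tilde\kappa \otimes \xi_A)$. By Schur's lemma $\varpi$ acts on
$\xi_A$ by a scalar $1+x$, and $x$ may be any element of the maximal ideal. So
$R_\sigma^{\univ} = R_\xi^{\univ}[[x]]$, and Theorem~\ref{thm:finite} applies. The lifts of
$\sigma$ are irreducible and compactly induced from $J$, hence cuspidal.

The group $\nu(J)$ is generated by $(q')^f = Q^N$. If $\nu\sigma \not\cong \sigma$, it follows that
$l$ does not divide $Q^N-1$. Then $\Theta_N = \{\{1\}\}$ and $P_\sigma = y$.
\end{proof}

\section{Generic representations of $\GL_n(F)$} \label{sec:generic}

Let $\sigma$ be a cuspidal $k$-representation. Let $\epsilon(\sigma)$ be the number of isomorphism
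classes among the $\nu^j\sigma$ if this number exceeds one, and let $\epsilon(\sigma)=l$ otherwise.
The {\em segment} $[\sigma,m]$ is the sequence $(\sigma,\nu\sigma,\dots,\nu^{m-1}\sigma)$. A
{\em multisegment} is a finite multiset of segments, and its {\em support} is the multiset of all
their terms. A {\em period} is the support of some $[\sigma,\epsilon(\sigma)]$. The supercuspidal
support of a multiset of cuspidal representations is the sum of those of its members.

Two segments are {\em linked} if they can be written as $[\sigma,m]$ and $[\nu^j\sigma,m']$ with
$1 \leq j \leq m < j+m'$. In that case we can make the replacement
\begin{equation} \label{eq:move}
[\sigma,m],\ [\nu^j\sigma,m'] \quad \longmapsto \quad [\sigma,j+m'],\ [\nu^j\sigma,m-j],
\end{equation}
omitting an empty segment. It preserves the support, and $j+m' > \max(m,m')$. A multisegment is
{\em generic} if its segments $[\sigma,m]$ satisfy $m<\epsilon(\sigma)$ and no two are linked.
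Note that if $\nu\sigma \cong \sigma$, a generic multisegment has at most one segment containing
$\sigma$.

\begin{thm}[\cite{V2}, V; \cite{MS1}, sections 6--9; \cite{KM}, section 2] \label{thm:classification}
\leavevmode
\begin{enumerate}
\item For $m<\epsilon(\sigma)$ there is an irreducible generic representation $L(\sigma,m)$, with
$L(\sigma,1)=\sigma$, whose nonzero Jacquet modules for two blocks are the
$L(\nu^j\sigma,m-j) \otimes L(\sigma,j)$. If $\tsigma$ lifts $\sigma$, the generalized Steinberg
representation $L(\tsigma,m)$ lifts $L(\sigma,m)$.
\item The map $\{[\sigma_j,m_j]\} \mapsto L(\sigma_1,m_1) \times \dots \times L(\sigma_t,m_t)$ is
a bijection from generic multisegments to irreducible generic representations. The product does
not depend on the order.
\item An irreducible generic representation is determined by its supercuspidal support. Every
period has the same supercuspidal support as some cuspidal representation.
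\end{enumerate}
\end{thm}

\begin{lemma} \label{lemma:periods}
The support of a generic multisegment contains no period. Two multisets of cuspidal representations
that contain no period and have the same supercuspidal support are equal.
\end{lemma}
\begin{proof}
Suppose the support contains a period, and let $[\sigma,m]$ be a longest segment meeting it. As
$m<\epsilon(\sigma)$, another segment contains $\nu^m\sigma$. It can be written as
$[\nu^j\sigma,m']$ with $j \leq m<j+m'$, and $m' \leq m$ forces $j \geq 1$. So the two are linked,
a contradiction.

Given a multiset with no period, start from segments of length one and apply~\eqref{eq:move} as
long as possible. The sum of the squares of the lengths increases, so this ends, and it ends at a
generic multisegment with the given support. The second claim now follows from parts (2) and (3)
of the theorem.
\end{proof}

To deform a segment we need to compare left and right derivatives. Let $n=m+d$, and let $V$ be a
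smooth $A[G_n]$-module. Let $V^{(d)}$ and ${}^{(d)}V$ be the Whittaker coinvariants, for the factor
$G_d$, of $r_{m,d}V$ and $r_{d,m}V$ respectively. Both are $A[G_m]$-modules. The next lemma is
familiar for irreducible complex representations. We prove it by the standard method of root
exchange (see~\cite{GGS}), which works over $A$.

\begin{lemma} \label{lemma:exchange}
Suppose $m,d \geq 1$ and $V^{(j)}=0$ for all $j>d$. Then ${}^{(d)}V \cong \nu V^{(d)}$.
\end{lemma}
\begin{proof}
For $1 \leq j \leq d$, let $H_j$ be the group of matrices
$\left(\begin{smallmatrix} 1_m & y \\ x & u \end{smallmatrix}\right)$ with $u \in U_d$, with $y$
supported in the columns of index $>j$, and with $x$ supported in the rows of index $<j$. Let
$V_{d,j}$ be the coinvariants of $V$ for $H_j$ and the character $\psi(\sum u_{i,i+1})$.

Let $j<d$, and let $M$ be the corresponding coinvariants for $H_j \cap H_{j+1}$. Let
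$X \cong F^m$ be row $j$ of $x$ and let $Y \cong F^m$ be column $j+1$ of $y$. Both groups act on
$M$, with $M_Y = V_{d,j}$ and $M_X = V_{d,j+1}$. Their commutators act by $\psi$ of the natural
pairing. By Fourier transform $M$ is the module of compactly supported sections of a sheaf on the
dual of $Y$, on which $X$ acts simply transitively. So sending $v$ to the function
$x \mapsto [xv]$ identifies $M$ with $C_c^\infty(X,M_Y)$. Integration over $X$ then identifies
$M_X$ with $M_Y$. Conjugating by $g^{-1}$, for $g \in G_m$, takes $x$ to $xg$, and
$d(xg) = \nu(g)dx$. Hence
$$V_{d,j+1} \cong \nu^{-1} V_{d,j}.$$
This does not use the hypothesis, so it also holds with $d+1$ in place of $d$.

Up to a twist, $V_{d+1,1}$ is the module $(\Phi^-)^dV$ of~\cite{BZ}. Its derivatives are the
$V^{(j)}$ with $j>d$, so it vanishes by the Bernstein--Zelevinsky filtration (\cite{EH}, 3.1).
Therefore $V_{d+1,d+1}=0$ as well.

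The first column of $y$ acts on $V_{d,1}$. Its nontrivial characters are conjugate under $G_m$, and
the coinvariants for one of them are $V_{d+1,1}=0$. So it acts trivially, and
$V_{d,1} = \nu^d V^{(d)}$. Likewise the last row of $x$ acts trivially on $V_{d,d}$, because its
twisted coinvariants are isomorphic to $V_{d+1,d+1}$. Interchanging the two blocks gives
$V_{d,d} \cong {}^{(d)}V$. Thus ${}^{(d)}V \cong \nu^{1-d}\nu^d V^{(d)}$.
\end{proof}

\begin{prop} \label{prop:segment}
Let $L = L(\sigma,m)$ with $m<\epsilon(\sigma)$. There is an isomorphism
$R_\sigma^{\univ} \cong R_L^{\univ}$ that matches the lift $\tsigma$ with the lift $L(\tsigma,m)$.
\end{prop}
\begin{proof}
Say $\sigma$ is a representation of $G_d$. Let $L_A$ be a deformation of $L$. Then
$r_{d,\dots,d}L_A$ deforms $\nu^{m-1}\sigma \otimes \dots \otimes \sigma$. By
Lemma~\ref{lemma:levi}, the copy of $Z_d$ belonging to $\nu^j\sigma$ acts by a character
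$\chi_j: Z_d \to A$ that factors through $R_{\nu^j\sigma}^{\univ}$. Twisting by $\nu$ acts on
characters of $Z_d$, and we claim that $\chi_{j+1} = \nu\chi_j$.

Apply $r_{(m-j-2)d,2d,jd}$ and take Whittaker coinvariants in the two outer factors. This gives a
deformation of $L(\nu^j\sigma,2)$, and reduces the claim to $m=2$. Put $X = r_{d,d}L_A$. The
adjunction map $L_A \to i(X)$ is injective, because $r_{d,d}$ is faithful on $\CC_L$. Let $V$ be its
cokernel. The geometric lemma gives an exact sequence
$$0 \to X' \to r_{d,d}\,i(X) \to X \to 0,$$
where $X'$ is $X$ with the two factors $G_d$ interchanged. As $r_{d,d}L_A$ maps isomorphically to
the quotient $X$, we have $r_{d,d}V \cong X'$.

The Whittaker coinvariants of $L_A$ and of $i(X)$ both have the same length as $A$, so
$V^{(2d)}=0$. For $d<j<2d$ we have $r_{2d-j,j}\,i(X)=0$ by cuspidality, so $V^{(j)}=0$.
Lemma~\ref{lemma:exchange} therefore gives ${}^{(d)}V \cong \nu V^{(d)}$. These are nonzero free
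$A$-modules, on which $Z_d$ acts by $\chi_1$ and by $\nu\chi_0$ respectively. This proves the claim.

The rule $L_A \mapsto \chi_0$ defines a map $R_\sigma^{\univ} \to R_L^{\univ}$. By the claim and
Theorem~\ref{thm:center}(3), the map $Z_{md} \to R_L^{\univ}$ factors through it. So it is
surjective, by~\eqref{eq:surj}. For each lift $\tsigma$, the lift $L(\tsigma,m)$ has Jacquet module
$\nu^{m-1}\tsigma \otimes \dots \otimes \tsigma$, so it gives a point of $R_L^{\univ}$ lying over
$\tsigma$. The kernel thus vanishes at every point of $R_\sigma^{\univ}$, and is zero by
Theorem~\ref{thm:cuspidal}.
\end{proof}

Now let $\pi = L_1 \times \dots \times L_t$ be irreducible and generic, with
$L_j = L(\sigma_j,m_j)$. Let $\Sigma$ be the group of permutations of $\{1,\dots,t\}$ that preserve
the isomorphism classes of the $L_j$. Put $L = L_1 \otimes \dots \otimes L_t$, a representation of
a Levi subgroup $M$. For $V \in \CC_\pi$ the Jacquet module of $V$ for $M$ has finite length. Let
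$r_L V$ be its direct summand supported at the maximal ideal of $Z_M$ that kills $L$. The functor
$r_L$ is exact.

\begin{lemma} \label{lemma:jacquet}
The segments can be ordered so that $r_L\pi$ lies in $\CC_L$ and has length $\#\Sigma$.
\end{lemma}
\begin{proof}
We first choose the last segment $[\sigma,m]$. If some segment has $\nu\sigma \cong \sigma$, take
that one. Otherwise fix an orbit of $\nu$ that meets the support. By Lemma~\ref{lemma:periods} some
element of the orbit is not in the support, and removing it orders the orbit linearly. Take the
segments in this orbit that begin last, and among them a longest one. Then no segment begins with
one of $\nu\sigma,\dots,\nu^{m-1}\sigma$, and no longer segment begins with $\sigma$.

Say $L_t$ is a representation of $G_d$. By the geometric lemma, $r_{n-d,d}\pi$ has a filtration
whose graded pieces are
$$\Big(\prod_j L(\nu^{c_j}\sigma_j,m_j-c_j)\Big) \otimes \Big(\prod_j L(\sigma_j,c_j)\Big),$$
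where $0 \leq c_j \leq m_j$ and the second factor is a representation of $G_d$. Localize at the
maximal ideal of $Z_d$ that kills $L_t$. A piece survives only if its second factor has the same
supercuspidal support as $L_t$. By Lemma~\ref{lemma:periods} this means that $\{[\sigma_j,c_j]\}$
has the same support as $[\sigma,m]$.

If $\nu\sigma \cong \sigma$, only the last segment contains $\sigma$, so $c_t=m$ and the other $c_j$
vanish. Otherwise, our choice shows that $\sigma_j \cong \sigma$ whenever $c_j>0$. As $\sigma$ occurs
once in $[\sigma,m]$, there is just one such $j$. Then $c_j=m$, and $m_j=m$ by maximality. In both
cases the surviving pieces are copies of $(L_1 \times \dots \times L_{t-1}) \otimes L_t$, one for
each $j$ with $L_j \cong L_t$. The lemma follows by induction on $t$.
\end{proof}

Put $S = R_{\sigma_1}^{\univ} \hotimes_W \cdots \hotimes_W R_{\sigma_t}^{\univ}$. The group $\Sigma$
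acts on $S$ by permuting the factors.

\begin{thm} \label{thm:generic}
Parabolic induction gives an isomorphism $R_\pi^{\univ} \cong S^\Sigma$. Consequently
$$R_\pi^{\univ} \cong W[[x_1,\dots,x_t,y_1,\dots,y_t]]/(P_{\sigma_1}(y_1),\dots,P_{\sigma_t}(y_t)),$$
and this ring is reduced and $l$-torsion free. The lifts of $\pi$ are exactly the products
$L(\tsigma_1,m_1) \times \dots \times L(\tsigma_t,m_t)$ with $\tsigma_j$ a lift of $\sigma_j$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:cuspidal}, $S$ has the displayed presentation. It is a power series ring over a
finite free $W$-algebra with \'etale generic fiber, so it is reduced and $l$-torsion free. A segment
can be repeated only if $\nu\sigma_j \not\cong \sigma_j$, and then
$R_{\sigma_j}^{\univ} = W[[x_j]]$. So $\Sigma$ merely permutes power series variables. By the theory
of symmetric functions, $S^\Sigma$ has the same presentation as $S$, and $S$ is free of rank
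$\#\Sigma$ over it.

Order the segments as in Lemma~\ref{lemma:jacquet}. By Proposition~\ref{prop:segment}, a map
$S \to A$ gives deformations of the $L_j$. Let $L_A$ be their tensor product over $A$. Then $i(L_A)$
deforms $\pi$, and we obtain a map $\phi: R_\pi^{\univ} \to S$. By Theorem~\ref{thm:center}(3) it is
induced by $Z_n \to Z_M$. Points of $S$ in one $\Sigma$-orbit give lifts of $\pi$ with the same
cuspidal support, hence the same point of $\hat Z_\pi$. So $\phi$ takes values in $S^\Sigma$.

Suppose $\phi(z)=0$, and let $V \in \CC_\pi$. By Lemma~\ref{lemma:jacquet}, $r_LV$ lies in $\CC_L$.
By Lemma~\ref{lemma:levi}, $Z_M$ acts on it through $S$. Hence $r_L(zV) = \phi(z) r_LV = 0$. As
$r_L$ is exact and $r_L\pi \neq 0$, we get $zV=0$. This holds for all $V$, so $z=0$ and $\phi$ is
injective.

Let $\mm$ be the maximal ideal of $R_\pi^{\univ}$, and let $A$ be a finite length quotient of
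$S/\mm S$. Then $i(L_A)$ is the trivial deformation $\pi \otimes_k A$. The inclusion of $\pi$ in it
is adjoint to a map $r_L\pi \to L_A$ that is nonzero modulo the maximal ideal of $A$. The image is
stable under $Z_M$, which surjects onto $A$. By Nakayama's lemma the map is surjective. So $A$ has
length at most $\#\Sigma$, and hence so does $S/\mm S$. But $S/\mm S$ is free of rank $\#\Sigma$ over
$S^\Sigma/\mm S^\Sigma$. Thus $S^\Sigma/\mm S^\Sigma = k$, and $\phi$ maps onto $S^\Sigma$.

The last statement holds because every point of $S^\Sigma$ extends to $S$.
\end{proof}

\section{Representations of $G_F$} \label{sec:galois}

Let $\rho: G_F \to \GL_n(k)$ be continuous and semisimple. Let $R_\rho^{\ps}$ be the universal
deformation ring of its pseudocharacter, by which we mean its determinant in the sense of
Chenevier~\cite{Ch}. A {\em lift} of $\rho$ is a continuous representation
$\trho: G_F \to \GL_n(\OO)$ whose reduction has semisimplification $\rho$. We regard it as a
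representation over $\Kbar$. It gives a point of $R_\rho^{\ps}$, and it has a monodromy operator by
Grothendieck's theorem.

\begin{defn}
A lift of $\rho$ is {\em tight} if:
\begin{itemize}
\item its length is minimal among all lifts of $\rho$, and
\item among lifts of that length, the conjugacy class of its monodromy operator has maximal
dimension.
\end{itemize}
We let $R_\rho^{\tight}$ be the image of $R_\rho^{\ps}$ in $\prod_{\trho} \Kbar$, where $\trho$ runs
over the tight lifts.
\end{defn}

Let $\pi = L(\sigma_1,m_1) \times \dots \times L(\sigma_t,m_t)$ be the irreducible generic
representation whose supercuspidal support corresponds to $\rho$ under~\cite{V3}. The
{\em parameter} of a lift is its Frobenius semisimplified Weil--Deligne representation. Write $\Sp_m$
for the indecomposable Weil--Deligne representation with constituents $1,\nu,\dots,\nu^{m-1}$.

\begin{prop} \label{prop:tight}
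The parameters of the tight lifts of $\rho$ are exactly the sums
$\bigoplus_j \ttau_j \otimes \Sp_{m_j}$, where $\ttau_j$ is the parameter of a lift of $\sigma_j$.
\end{prop}
\begin{proof}
The parameter of any lift has the form $\bigoplus_j \ttau'_j \otimes \Sp_{n_j}$, with $\ttau'_j$
irreducible and integral. Each $\ttau'_j$ corresponds to an integral cuspidal representation, with
cuspidal reduction $\sigma'_j$. We call $\{[\sigma'_j,n_j]\}$ the multisegment of the lift. Since the
correspondence of~\cite{V3} is compatible with reduction, this multisegment has the same
supercuspidal support as $\pi$. Conversely, every multisegment with this supercuspidal support comes
from a lift. Indeed, cuspidal representations lift, and for integral $\ttau'_j$ the sum above is the
parameter of a representation of $G_F$.

The length of the lift is $\sum n_j$. Its monodromy operator has $\dim \ttau'_j$ Jordan blocks of
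size $n_j$ for each $j$. So tightness depends only on the multisegment. As tight lifts exist, it is
enough to show that the multisegment of a tight lift is that of $\pi$.

If its support contained a period, we could replace the period by one cuspidal representation, by
Theorem~\ref{thm:classification}(3). Any multisegment with the new support would come from a shorter
lift. So there is no period, and in particular $n_j<\epsilon(\sigma'_j)$. If two segments were linked,
the replacement~\eqref{eq:move} would keep the length and strictly raise the Jordan type in the
dominance order. This would increase the dimension of the conjugacy class. So the multisegment is
generic. By parts (2) and (3) of Theorem~\ref{thm:classification}, it is that of $\pi$.
\end{proof}

The link between the rings on the two sides is the following known result.

\begin{thm}[\cite{HM}, \cite{FS}] \label{thm:HM}
There is a surjection $R_\rho^{\ps} \to \hat Z_\pi$ with the following property. If $Z_n$ acts on an
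irreducible $\Kbar$-representation $\tpi$ through a point of $\hat Z_\pi$, then the induced point of
$R_\rho^{\ps}$ is the pseudocharacter of the Langlands parameter of $\tpi$.
\end{thm}

We indicate how this form follows from the references. Let $\Lambda$ be the quotient of a discretized
Weil group by a small open subgroup of wild inertia (\cite{FS}, VIII.1). It is finitely generated,
and its finite quotients are quotients of $G_F$. The main theorem of~\cite{HM} identifies the center of
the block of $\pi$ with a direct factor of the ring of $\GL_n$-invariant functions on
$\Hom(\Lambda,\GL_n)$, compatibly with local Langlands. In the Tate normalization this identification
commutes with automorphisms of the coefficients, so it is defined over $W$. By~\cite{FS},
Theorem VIII.3.6, which for $\GL_n$ allows every $l \neq p$, the ring of invariants is the excursion
algebra. By~\cite{Do} it is therefore generated by the coefficients of the characteristic polynomials
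of elements of $\Lambda$. Modulo an open ideal of $\hat Z_\pi$, the universal pseudocharacter takes
values in a finite ring. It then factors through a finite quotient of $\Lambda$, since finitely
generated Cayley--Hamilton algebras are module-finite (\cite{WE}, section 2). So it extends to a
continuous pseudocharacter of $G_F$ over $\hat Z_\pi$, and this gives the surjection.

\section{The deformation-theoretic correspondence} \label{sec:correspondence}

We can now compare the two sides.

\begin{thm} \label{thm:main}
Let $l \neq p$ be a prime and let $n \geq 1$. Let $\pi$ be an irreducible generic representation of
$\GL_n(F)$ over $k$, and let $\rho$ be the semisimple representation of $G_F$ attached to it.
\begin{enumerate}
\item An irreducible $\Kbar$-representation of $\GL_n(F)$ lifts $\pi$ if and only if its Langlands
parameter is the parameter of a tight lift of $\rho$.
\item There is a unique isomorphism of $W$-algebras
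$$R_\rho^{\tight} \to R_\pi^{\univ}$$
that induces the local Langlands correspondence on $\Kbar$-points.
\item Write $\pi = L(\sigma_1,m_1) \times \dots \times L(\sigma_t,m_t)$. Then both rings are
isomorphic to the reduced, $l$-torsion free complete intersection
$$W[[x_1,\dots,x_t,y_1,\dots,y_t]]/(P_{\sigma_1}(y_1),\dots,P_{\sigma_t}(y_t)).$$
\item Whittaker coinvariants give an equivalence from $\CC_\pi$ to the category of finite length
$R_\rho^{\tight}$-modules.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem~\ref{thm:generic}, the lifts of $\pi$ are the products $\prod_j L(\tsigma_j,m_j)$. Such a
product is irreducible because its reduction is. Its Langlands parameter is therefore
$\bigoplus_j \ttau_j \otimes \Sp_{m_j}$, where $\ttau_j$ is the parameter of $\tsigma_j$. Part (1) now
follows from Proposition~\ref{prop:tight}.

Theorem~\ref{thm:HM} and~\eqref{eq:surj} give a surjection $R_\rho^{\ps} \to R_\pi^{\univ}$ compatible
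with local Langlands on points. The target is reduced and $l$-torsion free by
Theorem~\ref{thm:generic}. So the kernel consists of the elements that vanish at the parameters of all
lifts of $\pi$. By (1), this is the ideal defining $R_\rho^{\tight}$. We obtain the isomorphism in (2).
It is unique because an element of $R_\pi^{\univ}$ is determined by its values at points. Parts (3) and
(4) follow from Theorem~\ref{thm:generic} and Lemma~\ref{lemma:represent}.
\end{proof}

Each $P_\sigma$ is congruent to a power of $y$ mod $l$. Computing the tangent space gives:

\begin{cor}
In the category of smooth $k[\GL_n(F)]$-modules,
$$\dim_k \Ext^1(\pi,\pi) = t + \#\{j : \deg P_{\sigma_j}>1\}.$$
\end{cor}

\begin{rem}
If $\rho$ is irreducible, every lift is irreducible and has zero monodromy, so it is tight. In this case
$R_\rho^{\ps}$ is Mazur's ring $R_\rho^{\univ}$ by~\cite{Ch}, and it is reduced and $l$-torsion
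free~\cite{H4}. So $R_\rho^{\tight} = R_\rho^{\univ}$, and (2) is the isomorphism of~\cite{H1}
and~\cite{Da}. The descent argument of~\cite{H1} also carries over to all $\rho$. If $\pi$ is defined
over a finite field $k_0$, then $\Gal(k/k_0)$ acts on both rings. The isomorphism commutes with this
action by uniqueness, and so descends to $W(k_0)$.
\end{rem}

\begin{rem} \label{rem:nongeneric}
Genericity cannot be dropped. Suppose $q$ has order $3$ mod $l$, and reduce the Steinberg representation
of $\GL_3(F)$. Its cuspidal support reduces to a period, so the generic constituent of the reduction is
cuspidal. There is thus a nongeneric constituent $\pi$ whose Jacquet module for the Borel subgroup is
one-dimensional, a twist of $\nu^2 \otimes \nu \otimes 1$. A lift of $\pi$ would also have a
one-dimensional Jacquet module, so it would be a twist of the Steinberg or of the trivial representation.
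The first has reducible reduction. The Jacquet module of the second is a twist of
$1 \otimes \nu \otimes \nu^2$, which is impossible since $\nu^2 \neq 1$ mod $l$. So $\pi$ has no lift,
and its deformations cannot be described by characteristic zero points.
\end{rem}

\begin{thebibliography}{DHKM}

\bibitem[BZ]{BZ} I.~N. Bernstein and A.~V. Zelevinsky, {\em Induced representations of reductive
$p$-adic groups I}, Ann. Sci. \'Ec. Norm. Sup\'er. 10 (1977).

\bibitem[Bl]{Bl} F. Bleher, {\em Brauer's generalized decomposition numbers and universal deformation
rings}, Trans. Amer. Math. Soc. 366 (2014).

\bibitem[BC1]{BC1} F. Bleher and T. Chinburg, {\em Universal deformation rings and cyclic blocks},
Math. Ann. 318 (2000).

\bibitem[BC2]{BC2} F. Bleher and T. Chinburg, {\em Universal deformation rings need not be complete
intersections}, Math. Ann. 337 (2007).

\bibitem[BK]{BK} C. Bonnaf\'e and R. Kessar, {\em On the endomorphism algebras of modular
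Gelfand--Graev representations}, J. Algebra 320 (2008).

\bibitem[BR]{BR} C. Bonnaf\'e and R. Rouquier, {\em Cat\'egories d\'eriv\'ees et vari\'et\'es de
Deligne--Lusztig}, Publ. Math. IH\'ES 97 (2003).

\bibitem[Ch]{Ch} G. Chenevier, {\em The $p$-adic analytic space of pseudocharacters of a profinite group
and pseudorepresentations over arbitrary rings}, in Automorphic forms and Galois representations, vol.~1,
Cambridge Univ. Press, 2014.

\bibitem[Da]{Da} J.-F. Dat, {\em Th\'eorie de Lubin--Tate non ab\'elienne $\ell$-enti\`ere},
Duke Math. J. 161 (2012).

\bibitem[DHKM]{DHKM} J.-F. Dat, D. Helm, R. Kurinczuk and G. Moss, {\em Finiteness for Hecke algebras of
$p$-adic groups}, J. Amer. Math. Soc. 37 (2024).

\bibitem[Do]{Do} S. Donkin, {\em Invariants of several matrices}, Invent. Math. 110 (1992).

\bibitem[EH]{EH} M. Emerton and D. Helm, {\em The local Langlands correspondence for $\GL_n$ in
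families}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014).

\bibitem[FS]{FS} L. Fargues and P. Scholze, {\em Geometrization of the local Langlands correspondence},
arXiv:2102.13459.

\bibitem[GH]{GH} J. Girsch and D. Helm, {\em On families of degenerate representations of $\GL_n(F)$},
arXiv:2504.02098.

\bibitem[GGS]{GGS} R. Gomez, D. Gourevitch and S. Sahi, {\em Generalized and degenerate Whittaker
models}, Compos. Math. 153 (2017).

\bibitem[H1]{H1} D. Helm, {\em On $l$-adic families of cuspidal representations of $\GL_2(\QQ_p)$},
arXiv:0909.2569.

\bibitem[H2]{H2} D. Helm, {\em The Bernstein center of the category of smooth
$W(k)[\GL_n(F)]$-modules}, Forum Math. Sigma 4 (2016).

\bibitem[H3]{H3} D. Helm, {\em Whittaker models and the integral Bernstein center for $\GL_n$},
Duke Math. J. 165 (2016).

\bibitem[H4]{H4} D. Helm, {\em Curtis homomorphisms and the integral Bernstein center for $\GL_n$},
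Algebra Number Theory 14 (2020).

\bibitem[HM]{HM} D. Helm and G. Moss, {\em Converse theorems and the local Langlands correspondence in
families}, Invent. Math. 214 (2018).

\bibitem[Ja]{Ja} G. James, {\em The irreducible representations of the finite general linear groups},
Proc. London Math. Soc. 52 (1986).

\bibitem[KM]{KM} R. Kurinczuk and N. Matringe, {\em Rankin--Selberg local factors modulo $\ell$},
Selecta Math. 23 (2017).

\bibitem[LS]{LS} T.-J. Li and J. Shotton, {\em On endomorphism algebras of Gelfand--Graev
representations II}, Bull. London Math. Soc. 55 (2023).

\bibitem[MS1]{MS1} A. M\'{\i}nguez and V. S\'echerre, {\em Repr\'esentations lisses modulo $\ell$ de
$\GL_m(D)$}, Duke Math. J. 163 (2014).

\bibitem[MS2]{MS2} A. M\'{\i}nguez and V. S\'echerre, {\em Types modulo $\ell$ pour les formes
int\'erieures de $\GL_n$ sur un corps local non archim\'edien}, Proc. London Math. Soc. 109 (2014).

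\bibitem[St]{St} N. Strickland, {\em Morava $E$-theory of symmetric groups}, Topology 37 (1998).

\bibitem[V1]{V1} M.-F. Vign\'eras, {\em Repr\'esentations $l$-modulaires d'un groupe r\'eductif
$p$-adique avec $l \neq p$}, Progr. Math. 137, Birkh\"auser, 1996.

\bibitem[V2]{V2} M.-F. Vign\'eras, {\em Induced $R$-representations of $p$-adic reductive groups},
Selecta Math. 4 (1998).

\bibitem[V3]{V3} M.-F. Vign\'eras, {\em Correspondance de Langlands semi-simple pour $\GL(n,F)$ modulo
$\ell \neq p$}, Invent. Math. 144 (2001).

\bibitem[WE]{WE} C. Wang-Erickson, {\em Algebraic families of Galois representations and moduli spaces},
Math. Ann. 371 (2018).

\end{thebibliography}
\end{document}
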